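\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\full}{\mathsf{Span}}

\title{Valence, Equivariant Towers and Finitely Presented Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanlon and Mart\'inez-Pedroza proved that if a class of complexes contains the full subcomplexes and the covers of its members, then the property of acting properly and cocompactly on a one-connected member of the class passes to finitely presented subgroups. We give a short proof. It consists of filling the relators of the subgroup with disk diagrams and minimizing one integer, the sum of the valences of the images of their vertices. The same idea yields maximal equivariant towers, and shows that immersed cocompact cores exist for all actions of finitely presented groups on locally finite one-connected complexes, proper or not.
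\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a subgroup theorem of Hanlon and Mart\'inez-Pedroza. Complexes, maps and group actions are combinatorial throughout, see Definition~\ref{def:comb}. \emph{One-connected} means connected with trivial fundamental group. A subcomplex is \emph{full} if it contains each cell of positive dimension whose boundary it contains. An action is \emph{proper} if each compact set $A$ meets $gA$ for only finitely many $g$, and \emph{cocompact} if the translates of some compact set cover the space. The theorem is the following.

\begin{theorem}[{\cite[Thm.~1.1]{HM}}]\label{thm:main}
Suppose that a class of complexes $\mathcal C$ contains all full subcomplexes and all covering spaces of its members. If a group $H$ acts properly and cocompactly on a one-connected complex in $\mathcal C$, then every finitely presented subgroup of $H$ also acts properly and cocompactly on a one-connected complex in $\mathcal C$.
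\end{theorem}

Several cases were known before~\cite{HM}. For free actions, tower arguments were given by Gersten for negatively curved $2$--complexes~\cite{Ge}, by Wise for systolic complexes~\cite{Wi}, and by Osajda for complexes with $SD_2^*(k)$ links~\cite[Thm.~8.7]{Os}. Zadnik treated systolic groups with torsion by gluing copies of a large ball and then adding edges, an argument that uses the convexity of balls in systolic complexes~\cite{Za}. To our knowledge, the proof in~\cite{HM} is the only earlier one in the generality of Theorem~\ref{thm:main}. The proof below uses no result of these papers. Its only inputs are van Kampen's lemma and the lifting properties of covering maps.

\subsection{Sample Applications}

The hypothesis on $\mathcal C$ holds for several local curvature conditions, among them those defining $k$--systolic complexes~\cite{HM} and quadric complexes~\cite{Hod}. We thus recover the following known statement. Further examples can be found in~\cite[\S1.1]{HM}.

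\begin{corollary}[\cite{HM,Za,Hod}]
The class of $k$--systolic groups, for each $k\geq 6$, and the class of quadric groups are closed under passing to finitely presented subgroups.
\end{corollary}

\subsection{Valence and the proof of Theorem~\ref{thm:main}}

Towers originate in the work of Papakyriakopoulos~\cite{Pa}. They were adapted to complexes by Howie~\cite{How} and to group actions in~\cite{HM}. For us, an \emph{$\mathcal F$--tower} of $G$--complexes is a finite composition of $G$--maps, each of which is the inclusion of a full subcomplex or a universal covering map. This is a special case of the notion in~\cite[Def.~3.6]{HM}.

A complex is \emph{locally finite} if each compact set meets only finitely many closed cells. This is equivalent to local compactness, so it is inherited by subcomplexes and covers.

\begin{theorem}[Theorem~\ref{thm:core}, Immersed Cocompact Cores]\label{thm:core-intro}
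Suppose that a finitely presented group $G$ acts on a one-connected locally finite complex $Y$. Then there is an $\mathcal F$--tower of $G$--complexes $X\to Y$ with $X$ one-connected and cocompact.
\end{theorem}

For proper actions this is~\cite[Thm.~1.9]{HM}. The proof there first builds a one-connected cocompact $G$--complex mapping to $Y$, using an extension of $G$ by a fundamental group and Bass--Serre theory. It then lifts this map through a tower, and controls the process by a lexicographically ordered pair of orbit counts together with a comparison of stabilizers.

We keep the two classical moves, passing to a subcomplex and passing to the universal cover, and change what is counted. Fill the relators of $G$ with disk diagrams, and add up the valences of the images of their vertices. A covering map does not change this sum. Passing to the full subcomplex spanned by the translates of the diagrams lowers it, unless that subcomplex already contains every vertex. So when the sum is least, the action is cocompact, and we are free to assume that the complex is one-connected. Since valence is local, no auxiliary complex, group extension or stabilizer enters the argument.

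We have not seen this quantity used for towers. Minimizing a count of local incidences is, however, the idea of the perimeter method of McCammond and Wise~\cite{MW05}, which was made equivariant in~\cite{MPW}. The paths $\gamma_r$ of Section~\ref{sec:lifting} are a standard device, used for instance in~\cite{Za}. The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:core-intro} is as in~\cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H$ acts properly and cocompactly on a one-connected $Y\in\mathcal C$, and that $G\leq H$ is finitely presented. The $H$--translates of some finite subcomplex cover $Y$, and by properness only finitely many of them meet a given compact set. Thus $Y$ is locally finite, and Theorem~\ref{thm:core-intro} provides an $\mathcal F$--tower $t\colon X\to Y$ with $X$ one-connected and $G$--cocompact. The closure properties of $\mathcal C$ give $X\in\mathcal C$. If a compact set $A\subset X$ meets $gA$, then the compact set $t(A)$ meets $g\,t(A)$. Hence $G$ acts properly on $X$.
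\end{proof}

\subsection{Outline of the Paper}

Section~\ref{sec:lifting} defines markings and lifts them to universal covers. Section~\ref{sec:cores} proves Theorem~\ref{thm:core-intro}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:towers} is not needed for these results; it applies the same idea to the existence of maximal equivariant towers. The results of~\cite{HM} on complexes that are not locally finite are not considered here.

\section{Lifting Group Actions}\label{sec:lifting}

\begin{definition}[Combinatorial Complexes, Valence and Span]\label{def:comb}
As in~\cite[Ch.~I.8, Appendix]{BH}, a \emph{combinatorial map} sends each open cell homeomorphically onto an open cell, and a \emph{combinatorial complex} is a CW-complex whose attaching maps are combinatorial for suitable cell structures on the spheres. Closed cells and images of combinatorial maps are then subcomplexes.

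The \emph{valence} $\val_X(v)$ of a vertex $v$ is the number of oriented edges of $X$ that start at $v$. It is preserved by automorphisms and by covering maps.

For a subcomplex $A\subset X$, let $\full(A)$ be the union of the closed cells of $X$ whose vertices all lie in $A$. This is a full subcomplex that contains $A$ and has the same vertices as $A$. It is connected if $A$ is, and it is invariant under every automorphism that preserves $A$.
\end{definition}

We use two standard facts.
\begin{enumerate}
\item[(A)] \emph{Van Kampen's lemma}, see~\cite[Ch.~V]{LS} and~\cite[\S2]{MW02}. Every null-homotopic closed edge path $\gamma$ in a complex $X$ is the boundary path of a disk diagram $\varphi\colon D\to X$. Here $D$ is a finite contractible planar complex, and $\varphi$ is a combinatorial map that carries the closed edge path running around $D$ to $\gamma$.
\item[(B)] \emph{Lifting automorphisms}, see~\cite[\S1.3]{Hat}. Let $p\colon\widetilde X\to X$ be the universal cover of a connected complex, let $a$ be an automorphism of $X$, and let $u,u'\in\widetilde X$ satisfy $p(u')=a\,p(u)$. Then exactly one automorphism $\tilde a$ of $\widetilde X$ satisfies $p\,\tilde a=a\,p$ and $\tilde a u=u'$. We say that $\tilde a$ \emph{covers} $a$.
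\end{enumerate}

In this section and the next, fix a finite presentation $G=\langle S\mid R\rangle$ with $S\neq\emptyset$, in which the relators contain no inverse letters and every generator is the first letter of some relator. To obtain one from any finite presentation with a generator, add a new generator $s'$ for each $s$, replace $s^{-1}$ by $s'$, and add the relators $ss'$ and $s's$.

\begin{definition}[Marking and Weight]
A \emph{marking} of a $G$--complex $X$ consists of a vertex $x$, an edge path $\gamma_s$ from $x$ to $sx$ for each $s\in S$, and, for each relator $r=s_1\cdots s_n$, a disk diagram $\varphi_r\colon D_r\to X$ whose boundary path is the closed path
\[
\gamma_r=\gamma_{s_1}\ast s_1\gamma_{s_2}\ast\cdots\ast s_1\cdots s_{n-1}\gamma_{s_n}.
\]
The \emph{weight} of the marking is
\[
\sum_{r\in R}\ \sum_{v\in D_r^{(0)}}\val_X\bigl(\varphi_r(v)\bigr).
\]
The sum runs over the vertices of the diagrams, so a vertex of $X$ may contribute several times. The weight is finite if $X$ is locally finite.
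\end{definition}

By (A), every one-connected $G$--complex has a marking.

\begin{lemma}[Lifting a Marked Action]\label{lem:lift}
Let $X$ be a connected $G$--complex with a marking, and let $p\colon\widetilde X\to X$ be its universal cover. Then $G$ acts on $\widetilde X$ so that $p$ is a $G$--map, and $\widetilde X$ has a marking of the same weight.
\end{lemma}

\begin{proof}
Choose $\tilde x\in p^{-1}(x)$. For $s\in S$, let $\tilde\gamma_s$ be the lift of $\gamma_s$ that starts at $\tilde x$. By (B), there is an automorphism $\tilde s$ that covers $s$ and sends $\tilde x$ to the endpoint of $\tilde\gamma_s$. For a relator $r=s_1\cdots s_n$, the path
\[
\tilde\gamma_r=\tilde\gamma_{s_1}\ast\tilde s_1\tilde\gamma_{s_2}\ast\cdots\ast\tilde s_1\cdots\tilde s_{n-1}\tilde\gamma_{s_n}
\]
is the lift of $\gamma_r$ that starts at $\tilde x$, and it ends at $\tilde s_1\cdots\tilde s_n\tilde x$.

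Since $D_r$ is one-connected, $\varphi_r$ lifts to a disk diagram $\tilde\varphi_r\colon D_r\to\widetilde X$ whose boundary path starts at $\tilde x$. By uniqueness of path lifting, this boundary path is $\tilde\gamma_r$. In particular $\tilde\gamma_r$ is closed. Thus $\tilde s_1\cdots\tilde s_n$ fixes $\tilde x$ and covers the identity, so it is the identity by (B).

It follows that $s\mapsto\tilde s$ defines an action of $G$ for which $p$ is a $G$--map, and that $\tilde x$, the paths $\tilde\gamma_s$ and the diagrams $\tilde\varphi_r$ form a marking. The weight is unchanged because $p\,\tilde\varphi_r=\varphi_r$ and $p$ preserves valence.
\end{proof}

\section{Immersed Cocompact Cores}\label{sec:cores}

\begin{theorem}[Immersed Cocompact Cores]\label{thm:core}
Suppose that a finitely presented group $G$ acts on a one-connected locally finite complex $Y$. Then there is an $\mathcal F$--tower of $G$--complexes $X\to Y$ with $X$ one-connected and cocompact.
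\end{theorem}

\begin{proof}
Consider all $\mathcal F$--towers $X\to Y$ in which $X$ is connected and is equipped with a marking. The identity of $Y$ gives one. Every such $X$ is locally finite, so the weights are non-negative integers. Choose a tower and a marking of least weight. By Lemma~\ref{lem:lift}, we may replace $X$ by its universal cover, and so assume that $X$ is one-connected. We show that $X$ is cocompact.

Let $L=\bigcup_{r\in R}\varphi_r(D_r)$. This finite subcomplex is connected, since each $\varphi_r(D_r)$ is connected and contains $x$. Each $\gamma_s$ is an initial segment of some $\gamma_r$, so $sx\in L\cap sL$ for all $s\in S$. As $S$ generates $G$, the union $GL$ of the translates of $L$ is connected. Hence
\[
K=\full(GL)
\]
is a connected, $G$--invariant, full subcomplex of $X$, and each of its vertices is a translate of a vertex of $L$.

The composition $K\hookrightarrow X\to Y$ is an $\mathcal F$--tower, and the marking of $X$ is also a marking of $K$. Since $\val_K\leq\val_X$ at every vertex of $K$, minimality of the weight forces $\val_K=\val_X$ at every vertex of $L$. By $G$--invariance, equality holds at every vertex of $K$. In other words, every edge of $X$ that starts in $K$ lies in $K$. Since $X$ is connected, $K$ contains all the vertices of $X$.

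Thus every closed cell of $X$ has a translate that meets $L$. By local finiteness only finitely many closed cells meet $L$, so $X$ is cocompact.
\end{proof}

\section{Maximal Equivariant Towers}\label{sec:towers}

In this section $G$ is an arbitrary group. The next statement is the existence theorem for maximal $\mathcal F$--tower liftings~\cite[Thm.~1.8]{HM}, with maximality expressed through its characterization in~\cite[Prop.~3.10]{HM}.

\begin{theorem}[Maximal $\mathcal F$--Towers]\label{thm:towers}
Let $Z$ be a one-connected cocompact $G$--complex and let $Y$ be a locally finite $G$--complex. Every $G$--map $f\colon Z\to Y$ factors as $f=t\circ f'$, where $t\colon X\to Y$ is an $\mathcal F$--tower, $X$ is one-connected, and $f'\colon Z\to X$ is a $G$--map that is onto on vertices.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_m$ represent the orbits of vertices of $Z$. Consider the factorizations $f=t\circ f'$ in which $f'$ is a $G$--map and $t\colon X\to Y$ is an $\mathcal F$--tower with $X$ connected. The component of $Y$ containing $f(Z)$ gives one. Choose a factorization of least weight, where the weight is now $\sum_i\val_X(f'(z_i))$.

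Lift $f'$ to a map $\tilde f\colon Z\to\widetilde X$. For $g\in G$, let $\tilde g$ be the automorphism that covers $g$ and sends $\tilde f(z_1)$ to $\tilde f(gz_1)$. The maps $\tilde g\tilde f$ and $\tilde f g$ both lift $gf'$ and agree at $z_1$, so they are equal. Consequently $\tilde g\tilde h$ and $\widetilde{gh}$ agree on $\tilde f(Z)$, and they coincide by (B). Thus $G$ acts on $\widetilde X$ so that $\tilde f$ and the covering map are $G$--maps. The weight is unchanged, so we may assume that $X$ is one-connected.

Now $f'$ factors through the connected, $G$--invariant, full subcomplex $K=\full(f'(Z))$. By minimality, $\val_K=\val_X$ at each $f'(z_i)$, and hence at every vertex of $K$. Since $X$ is connected, $K$ contains all the vertices of $X$. That is, $f'$ is onto on vertices.
\end{proof}

\begin{remark}[Valence and Orbit Counts]
Orbit counts alone do not detect every step of a tower. Let $G=\mathbb Z/2$ act on a $4$--cycle $Y$ by the reflection that fixes two opposite vertices. Cut $Y$ open at a fixed vertex $y$ to obtain a path $Z$ of length four and a surjective $G$--map $Z\to Y$. This map lifts to an embedding of $Z$ as a full subcomplex of the line $\widetilde Y$, so the next stage of the tower is $Z$ itself. Both $Y$ and $Z$ have three orbits of vertices and two orbits of edges, but only $Z$ is one-connected. What has changed is a stabilizer: $G$ fixes $y$, but it exchanges the two ends of $Z$.

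The termination argument in the arXiv version of~\cite[Thm.~3.14]{HM} counts these orbits and treats vertex stabilizers as unchanged from one stage to the next, so it needs a supplement in such cases. The weight used in Theorem~\ref{thm:towers} drops from $6$ to $5$.
\end{remark}

\end{document}
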